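\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\eow}{{\dashv}}

\title{Largest deletion anticodes of all diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of words of length $n$ is a $k$-anticode if any two of its members have a common subsequence of length $n-k$. In 2012, Cullina, Kulkarni, and Kiyavash constructed binary $k$-anticodes of size $(1+o(1))\binom{k}{\lfloor k/2\rfloor}n^k/k!$. For $k\ge2$, even the exponent of $n$ in the maximum size appears to have been unknown. We prove that their construction is asymptotically optimal for every fixed $k$. More generally, we find the asymptotic size of the largest anticode over every fixed alphabet, both for deletion distance and for edit distance with even diameter. This is an asymptotic analogue of Kleitman's diametric theorem for synchronization errors. Our proof adapts the analysis of isolated edits by Alon, Bourla, Graham, He, and Kravitz, and shows that every anticode lies in one ball apart from $o(n^k)$ words. We also deduce that no fractional covering by anticodes can asymptotically improve the Cullina--Kiyavash upper bound on deletion codes.
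\end{abstract}

\section{Introduction}

A code is a set whose points are all far apart, and an anticode is a set whose points are all close together. The two meet in at most one point, so large anticodes yield upper bounds on codes; the sphere-packing bound is the most familiar example. In Hamming space the largest anticodes are completely understood. Kleitman~\cite{Kl} found them in the binary cube, proving a conjecture of Erd\H{o}s, and Ahlswede and Khachatrian~\cite{AhKh} did so for all alphabets. We study the same question for the metrics that Levenshtein~\cite{Le} introduced to model insertions and deletions.

Fix integers $q\ge2$ and $k\ge1$, and consider words over the alphabet $[q]$. We treat two metrics together, indexed by $\sigma\in\{0,1\}$. If $\sigma=0$, then $\dist(u,v)$ is the least number of insertions and deletions of single letters that turn $u$ into $v$. If $\sigma=1$, then substitutions are allowed too, and $\dist$ is the usual edit distance. A \emph{$k$-anticode} is a set $A\subseteq[q]^n$ with $\dist(u,v)\le2k$ for all $u,v\in A$. For $\sigma=0$ this says that any two words of $A$ have a common subsequence of length $n-k$. Thus $k$-anticodes are the cliques of the graph whose independent sets are the codes correcting $k$ deletions (if $\sigma=0$) or $k$ edits (if $\sigma=1$). Let $A(n,k)$ be the largest size of a $k$-anticode.

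In the classical case $q=2$, $\sigma=0$, it is known that
\begin{equation}\label{eq:known}
(1+o(1))\binom{k}{\lfloor k/2\rfloor}\frac{n^k}{k!}\le A(n,k)\le O(n^{2k}).
\end{equation}
The upper bound just counts the words close to a given word. The lower bound is due to Cullina, Kulkarni, and Kiyavash~\cite{CuKuKi}, who used it to bound the chromatic number of the graph from below. It shows that for $k\ge2$ the obvious candidate, the set of all supersequences of a word of length $n-k$, is not optimal. For $k=1$ the answer is $n+1$; see~\cite{CuKuKi} and the study of anticodes of diameter one by Bar-Lev, Etzion, and Yaakobi~\cite{BaEtYa}. For $k\ge2$ we know of no earlier upper bound of order $n^k$. The recent progress on independent sets in this graph~\cite{AlBoGrHeKr,EG} does not supply one, since it begins by discarding repetitive words.

Our main result determines $A(n,k)$ asymptotically. For $\rho\ge0$, put
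\[
\Phi_\rho(X):=(q-1)X+\sigma(q-1)+\rho X^{-1},
\]
and let $M(\rho)$ be the largest coefficient of the Laurent polynomial $\Phi_\rho(X)^k$.

\begin{theorem}\label{thm:main}
For all fixed $q\ge2$, $k\ge1$, and $\sigma\in\{0,1\}$, we have
\[
A(n,k)=M(1)\frac{n^k}{k!}+O\big(n^{k-1/(2k+4)}\big).
\]
\end{theorem}

For deletions, $M(1)=\max_a\binom ka(q-1)^{k-a}$, so the lower bound in \eqref{eq:known} is the truth. For binary edit distance, $M(1)$ is the central coefficient of $(1+X+X^2)^k$. The theorem is asymptotic only: we do not find the exact value of $A(n,k)$, and we do not treat odd diameters in edit distance.

The upper bound comes from a structure theorem. Write $B(z)$ for the set of words $x\in[q]^n$ with $\dist(x,z)\le k$. The center $z$ need not have length $n$. Every such ball is a $k$-anticode, and we prove an approximate converse.

\begin{theorem}\label{thm:structure}
For every $k$-anticode $A\subseteq[q]^n$ there is a word $z$ with $|A\setminus B(z)|=O\big(n^{k-1/(2k+4)}\big)$.
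\end{theorem}

Our starting point is the key lemma of Alon, Bourla, Graham, He, and Kravitz~\cite[Lemma 6]{AlBoGrHeKr}. It says that if two pseudorandom words differ by many isolated edits, then every alignment of them has to pay for each of these edits separately. They use it to count triangles in the deletion graph, and we use the same principle to control cliques of unbounded size.

The obstacle is that the principle fails for repetitive words: a deletion and a distant insertion inside one long run can cancel. Nor can we throw such words away, because the binary extremal examples are almost periodic. We therefore ask for pseudorandomness of the \emph{positions} of the edits, and assume nothing about the words. A random member of a large anticode has at least $k$ edits whose positions are hard to predict, and we show that every short alignment with an independent member pays for each of them. Two members then exhaust the budget of $2k$, which forces them to have a common center. A Helly-type argument turns these pairwise centers into a single one.

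Theorem~\ref{thm:structure} also determines the limits of the sphere-packing method. A \emph{fractional cover} assigns nonnegative weights to $k$-anticodes so that the anticodes containing any given word of $[q]^n$ have total weight at least $1$. The sum of all the weights is an upper bound on the size of a code; see Kulkarni and Kiyavash~\cite{KuKi} for this point of view. Let $\theta(n,k)$ be the smallest possible sum.

\begin{theorem}\label{thm:cover}
For all fixed $q\ge2$, $k\ge1$, and $\sigma\in\{0,1\}$, we have
\[
\theta(n,k)=(1+o(1))\frac{k!\,q^n}{M(1-1/q)\,n^k}.
\]
\end{theorem}

For $\sigma=0$ we have $M(1-1/q)=(q-1)^k\max_a\binom kaq^{-a}$. The right-hand side is then exactly the bound on $k$-deletion codes obtained by Cullina and Kiyavash~\cite{CuKi}, who improved Levenshtein's bound by using balls that mix insertions with deletions. The new content of Theorem~\ref{thm:cover} is that no other family of anticodes does asymptotically better.

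Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:structure} and of the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}, and the appendix gives the matching construction for Theorem~\ref{thm:main}.

Asymptotic notation refers to $n\to\infty$, and implied constants depend only on $q$ and $k$. We write $|u|$ for the length of a word $u$ and $[X^j]P$ for the coefficient of $X^j$ in $P$. A \emph{factor} is a block of consecutive letters, and a \emph{run} is a maximal constant factor. Logarithms are to base $2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The upper bound has two parts: we place almost all of an anticode inside a ball, and then we estimate the size of a ball. Both parts use the greedy description of optimal alignments, familiar from the algorithms of Ukkonen~\cite{Uk} and Myers~\cite{My}.

We put an end symbol $\eow$ after each word, so that $u_{|u|+1}=\eow$. An \emph{instruction} is one of the vectors $(1,0)$ and $(0,1)$ or, when $\sigma=1$, the vector $(1,1)$.

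\begin{definition}
Given words $u,v$ and a finite list of instructions, the corresponding \emph{walk} for $(u,v)$ starts in the state $(1,1)$. In the state $(i,j)$ it behaves as follows.
\begin{enumerate}[(i)]
\item If $u_i=v_j\ne\eow$, then it moves to $(i+1,j+1)$.
\item If $u_i=v_j=\eow$, then it stops and is \emph{complete}.
\item If $u_i\ne v_j$, then $(i,j)$ is a \emph{mismatch}, and the walk adds the next instruction to its state. If no instruction is left, or if the instruction would move past an end symbol, then the walk stops without being complete.
\end{enumerate}
A walk is \emph{short} if its list has at most $2k$ instructions.
\end{definition}

Removing a common first letter does not change the distance between two words. If the first letters differ, then an optimal alignment deletes one of them or substitutes one for the other. Hence $\dist(u,v)$ is the least number of mismatches in a complete walk for $(u,v)$. Note also that any two words have $O(1)$ short walks, that a short walk has at most $2k+1$ mismatches, and that all of its states satisfy $|i-j|\le2k$.

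Now fix a nonempty $k$-anticode $A\subseteq[q]^n$ and a reference word $y\in A$. For each $x\in A$, choose a complete short walk for $(x,y)$. The \emph{log} of $x$ has one entry for each mismatch of this walk. Its $j$-th entry records the first coordinate $p_j$ of the $j$-th mismatch, which we call the \emph{position} of the entry, together with the symbol $x_{p_j}$ and the instruction used.

The first $j-1$ entries determine the state $(i,i')$ reached just after the $(j-1)$-st instruction, where we take $(1,1)$ if $j=1$. They also determine $x_1\cdots x_{i-1}$, since each of these letters was either recorded or matched with a known letter of $y$. So they determine the $j$-th \emph{forecast}
\[
w^{(j)}:=x_1\cdots x_{i-1}\,y_{i'}\cdots y_n,
\]
which has length at least $n-2k$. If the log has a $j$-th entry, then $p_j$ is the first position at which $x$ differs from $w^{(j)}$. If it has exactly $j-1$ entries, then $x=w^{(j)}$. In particular, the log determines $x$.

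Set $\eta:=n^{-1/(k+2)}$, and say that two integers are \emph{near} if they differ by at most $2k+4$. The following definition gives our substitutes for pseudorandomness and isolation.

\begin{definition}
The $j$-th entry in the log of $x$ is \emph{free} if, among the words of $A$ whose logs begin with the same $j-1$ entries, at most an $\eta$-fraction have a $j$-th entry with position $p_j$. The positions of the free entries are the \emph{marks} of $x$.

For $x,x'\in A$, we say that $x$ is \emph{isolated from} $x'$ if, whenever the $j$-th entry of $x$ is free, its position $p_j$ is near none of the following:
\begin{enumerate}[(a)]
\item the number $n$ and the earlier positions $p_1,\dots,p_{j-1}$;
\item the positions in the log of $x'$;
\item the first coordinates of the mismatches in the short walks for $(w^{(j)},x')$.
\end{enumerate}
The pair $(x,x')$ is \emph{generic} if each word is isolated from the other and each has at least $k$ free entries.
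\end{definition}

\begin{lemma}\label{lem:generic}
Two independent uniformly random words of $A$ fail to form a generic pair with probability $O\big(\eta(1+n^k/|A|)\big)$.
\end{lemma}

\begin{proof}
Condition on $x'$ and on the first $j-1$ entries in the log of $x$. This fixes all the numbers in (a)--(c), and only $O(1)$ positions are near them. By the definition of a free entry, for each of these positions the conditional probability that $x$ has a free $j$-th entry there is at most $\eta$. Summing over $j\le2k$ shows that $x$ is isolated from $x'$ with probability $1-O(\eta)$. The same holds with the roles reversed.

Next we count the logs with exactly $f\le k-1$ free entries. There are $O(1)$ ways to choose the number of entries, which of them are free, and all the symbols and instructions. We then choose the positions in order. A free entry has at most $n+1$ possible positions. Given the entries before it, an entry that is not free has fewer than $1/\eta$ possible positions. The number of such logs is therefore
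\[
O\big(n^f\eta^{-(2k-f)}\big)=O\big(n^{k-1}\eta^{-(k+1)}\big)=O(\eta n^k).
\]
Since logs determine words, a random word of $A$ has fewer than $k$ free entries with probability $O(\eta n^k/|A|)$.
\end{proof}

Here is the key lemma. It says that no short alignment can get past a mark without paying, however repetitive the words may be.

\begin{lemma}\label{lem:isolated}
Let $x$ be isolated from $x'$, and let $W$ be a complete short walk for $(x,x')$. Suppose that the $j$-th entry of $x$ is free, and write $p=p_j$ and $w=w^{(j)}$. If $(p,i)$ is the first state of $W$ with first coordinate $p$, then
\[
x'_i\cdots x'_{i+4}=w_p\cdots w_{p+4}.
\]
In particular, $(p,i)$ is a mismatch of $W$.
\end{lemma}

\begin{proof}
The state $(p,i)$ exists because the first coordinate of $W$ goes from $1$ to $n+1$ in steps of at most $1$. Run the instructions of $W$ on the pair $(w,x')$. Before reaching $(p,i)$, the walk $W$ reads only letters of $x$ in positions smaller than $p$, and there $x$ agrees with $w$. So the new walk also reaches $(p,i)$.

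By (a) we have $p+4<n-2k\le|w|$, so the new walk does not become complete while its first coordinate lies in $[p,p+4]$. By (c) it has no mismatch there either. It therefore matches five consecutive pairs of letters, which is the asserted equality. Finally, $x_p\ne w_p=x'_i$.
\end{proof}

We next describe the possible centers of a single word. Call $x\in A$ \emph{regular} if it has exactly $k$ free entries and their positions are near neither each other nor $n$. Let $p$ be a mark of a regular word $x$, and let $b_0\cdots b_4$ be the letters in positions $p,\dots,p+4$ of the corresponding forecast. We consider three \emph{repairs} at $p$, the last of them only when $\sigma=1$:
\[
\begin{array}{lll}
\text{(D)}&\text{delete }x_p,&\text{admissible if }x_{p+1}\cdots x_{p+4}=b_0\cdots b_3;\\
\text{(I)}&\text{insert }b_0\text{ before }x_p,&\text{admissible if }x_{p}\cdots x_{p+3}=b_1\cdots b_4;\\
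\text{(S)}&\text{replace }x_p\text{ by }b_0,&\text{admissible if }x_{p+1}\cdots x_{p+4}=b_1\cdots b_4.
\end{array}
\]
Let $Z(x)$ be the set of words obtained from $x$ by making one admissible repair at each mark. If $x$ is not regular, put $Z(x)=\emptyset$. Observe that $x\in B(z)$ for every $z\in Z(x)$.

\begin{lemma}\label{lem:pair}
If $(x,x')$ is generic, then $Z(x)\cap Z(x')\ne\emptyset$.
\end{lemma}

\begin{proof}
Since $A$ is a $k$-anticode, there is a complete short walk $W$ for $(x,x')$. Lemma~\ref{lem:isolated} assigns a mismatch of $W$ to each mark of $x$ and, by symmetry, to each mark of $x'$. By (a) and (b), the positions of any two free entries of these two words differ by more than $2k+4$. The coordinates of a state differ by at most $2k$, so any two of the assigned mismatches differ by more than $4$ in each coordinate. In particular they are distinct.

There are at least $2k$ assigned mismatches, while $W$ has at most $2k$ mismatches in all. It follows that $x$ and $x'$ are regular and that $W$ has no other mismatches.

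Consider the mismatch $(p,i)$ assigned to a mark $p$ of $x$. Lemma~\ref{lem:isolated} gives $x'_i\cdots x'_{i+4}=b_0\cdots b_4$. After following its instruction, $W$ matches at least four pairs of letters. If the instruction is $(1,0)$, $(0,1)$, or $(1,1)$, then these four equalities say that (D), (I), or (S), respectively, is admissible at $p$. The same reasoning applies to the marks of $x'$.

Now form a word $z$ by following $W$ and writing down every matched letter. At a mismatch assigned to $x$, write the current letter of $x'$ if the instruction advances in $x'$, and otherwise write nothing. At a mismatch assigned to $x'$, do the same with the two words exchanged. Then $z$ arises from each of $x$ and $x'$ by one admissible repair at each of its own marks.
\end{proof}

A mark can have more than one admissible repair. For example, the double letter in $01011010$ can come either from an insertion into an alternating word or from a deletion from a longer one. Thus the center in Lemma~\ref{lem:pair} may really depend on the pair. Fortunately, the sets $Z(x)$ are boxes in suitable coordinates. These coordinates are a variant of the ones used for tandem duplications by Jain, Farnoud, Schwartz, and Bruck~\cite{JaFaScBr}.

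\begin{lemma}\label{lem:helly}
We have $|Z(x)|\le2^k$ for every $x\in A$. Moreover, if $m\ge2$ and the sets $Z(x^1),\dots,Z(x^m)$ intersect pairwise, then they have a common element.
\end{lemma}

\begin{proof}
Let $p$ be a mark of a regular word $x$, and put $c=x_p$ and $b=b_0$, so that $b\ne c$. If two repairs are admissible at $p$, then comparing their conditions determines the window $x_p\cdots x_{p+4}$, as follows.
\[
\begin{array}{c|c|c|c}
\text{repairs}&\text{window}&\text{shorter result}&\text{longer result}\\\hline
\text{(D), (I)}&cbcbc&bcbc&bcbcbc\\
\text{(D), (S)}&cbbbb&bbbb&bbbbb\\
\text{(S), (I)}&ccccc&bcccc&bccccc
\end{array}
\]
The three windows are different, so at most two repairs are admissible. This gives $|Z(x)|\le2^k$.

For a nonempty word $z$, let $s_1,s_2,\dots$ list its runs in order, where $s_i$ records the letter of the $i$-th run and whether that run has length $1$. Call the index $i$ \emph{repeated} if $i\ge3$ and $s_i=s_{i-2}$. The \emph{shape} of $z$ is the sequence of those $s_i$ for which $i$ is not repeated. We give $z$ coordinates of two kinds:
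\begin{enumerate}[(1)]
\item for each term of the shape, the number of consecutive repeated indices directly following it;
\item for each run of length at least $2$, from left to right, its length.
\end{enumerate}
The shape and the coordinates of the first kind determine $s_1,s_2,\dots$. Together with those of the second kind, they determine $z$.

Consider the effect of passing from a shorter result in the table to the longer one. In the second and third rows, we lengthen a run that already has length at least $2$, which adds $1$ to one coordinate of the second kind. In the first row, the two middle letters of $bcbc$ are runs of length $1$, with records $s_i,s_{i+1}$, say, and we replace $s_is_{i+1}$ by $s_is_{i+1}s_is_{i+1}$. The two new indices are repeated and every old index keeps its status. So we add $2$ to one coordinate of the first kind.

Neither operation changes the shape, and neither creates or destroys a run of length at least $2$. The windows of different marks are disjoint. Hence the coordinate affected at one mark does not depend on the choices made at the others. We conclude that if $Z(x)$ is nonempty, then its words share one shape and their coordinate vectors form a product of arithmetic progressions. These progressions have difference $2$ in coordinates of the first kind and difference $1$ in coordinates of the second kind.

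If $Z(x^1),\dots,Z(x^m)$ intersect pairwise, then they all have the same shape and the same number of coordinates. In each coordinate we obtain $m$ pairwise intersecting progressions with the same difference, and the largest of their smallest elements lies in all of them. These values together give a word in every $Z(x^i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We must find $z$ with $|A\setminus B(z)|=O(\sqrt\eta\,n^k)$, so we may assume that $n$ is large and $|A|\ge\sqrt\eta\,n^k$. By Lemmas~\ref{lem:generic} and~\ref{lem:pair}, there is a constant $K$ such that independent random $x,x'\in A$ satisfy
\[
\Pr[Z(x)\cap Z(x')=\emptyset]\le\delta:=K\eta\,(1+n^k/|A|).
\]
Note that $\delta=o(1)$. Choose $z$ to maximize $\mu:=\Pr[z\in Z(x)]$.

Sample $m:=\lfloor\delta^{-1/2}\rfloor$ independent words $x^1,\dots,x^m\in A$. With probability at least $1-\binom m2\delta\ge1/2$, the sets $Z(x^i)$ intersect pairwise, and then by Lemma~\ref{lem:helly} they have a common element. On the other hand, given $x^1$ there are at most $2^k$ candidates for this element, and each lies in all the remaining sets with probability at most $\mu^{m-1}$. Therefore $2^k\mu^{m-1}\ge1/2$, and
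\[
1-\mu\le1-2^{-(k+1)/(m-1)}\le\frac{k+1}{m-1}=O(\sqrt\delta).
\]
At least $\mu|A|$ words of $A$ lie in $B(z)$. Since $|B(z)|=O(n^k)$, this gives $|A|=O(n^k)$, and then
\[
|A\setminus B(z)|=O\big(|A|\sqrt\delta\big)=O\Big(\sqrt{\eta\,(|A|^2+|A|n^k)}\Big)=O(\sqrt\eta\,n^k).\qedhere
\]
\end{proof}

It remains to count the words in a ball. Estimates of this kind for insertions and deletions appear in~\cite{CuKi,CuKuKi}, and we include a proof that covers both metrics. Say that a word is \emph{$\lambda$-aperiodic} if none of its factors of length $\lambda$ has period $2$, where constant factors count as having period $2$.

\begin{lemma}\label{lem:ball}
Let $|j|\le k$, and let $z$ be a word of length $n-j$ with $\rho n$ runs. Then
\[
|B(z)|\le\frac{n^k}{k!}[X^j]\Phi_\rho(X)^k+O(n^{k-1}).
\]
If $z$ is $\lambda$-aperiodic for some $\lambda\ge3$, then also
\[
|B(z)|\ge\frac{n^k}{k!}[X^j]\Phi_\rho(X)^k-O(\lambda n^{k-1}).
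\]
\end{lemma}

\begin{proof}
For each $x\in B(z)$ there is a complete walk for $(x,z)$ with $r\le k$ mismatches. Call the instructions $(1,0)$, $(0,1)$, and $(1,1)$ insertions, deletions, and substitutions, respectively. Describe the walk by the second coordinates $t_1\le\dots\le t_r$ of its mismatches, its instructions, and the letters of $x$ used in its insertions and substitutions. This description determines $x$. Call it \emph{spaced} if $r=k$ and consecutive terms of $t_1,\dots,t_k,|z|+1$ differ by at least $2$. Only $O(n^{k-1})$ descriptions are not spaced.

In a spaced description, an insertion or substitution at $t$ must use one of the $q-1$ letters other than $z_t$. A deletion at $t$ is followed by a match with $z_{t+1}$, so it requires $z_t\ne z_{t+1}$, which holds for $\rho n-1$ values of $t$. Conversely, any spaced description obeying these rules describes a complete walk for some word $x$. If it has $a$ deletions, $b$ insertions, and $s$ substitutions, then $|x|=n$ exactly when $b-a=j$. The number of spaced descriptions of words in $B(z)$ is thus
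\[
\sum_{\substack{a+b+s=k\\b-a=j}}\frac{(\rho n)^a\,((q-1)n)^b\,(\sigma(q-1)n)^s}{a!\,b!\,s!}+O(n^{k-1})
=\frac{n^k}{k!}[X^j]\Phi_\rho(X)^k+O(n^{k-1}),
\]
where $0^0=1$. This proves the upper bound.

For the lower bound, discard the $O(\lambda n^{k-1})$ descriptions in which two consecutive terms of $t_1,\dots,t_k,|z|+1$ differ by at most $\lambda+2$. We claim that the remaining ones give distinct words. If two of them gave the same $x$, then their walks would agree up to some mismatch $(i,t)$ and follow different instructions there. After an insertion, a substitution, or a deletion at $(i,t)$, we have
\[
x_{i+1}\cdots x_{i+\lambda}=z_{t+e}\cdots z_{t+e+\lambda-1}
\]
with $e=0$, $1$, or $2$, respectively. If this holds for two values of $e$, then $z$ has a factor of length greater than $\lambda$ with period $1$ or $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
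If $B(z)$ is nonempty, then $|z|=n-j$ with $|j|\le k$, and $z$ has at most $n+k$ runs. The coefficients of $\Phi_\rho(X)^k$ are polynomials in $\rho$ with nonnegative coefficients, so Lemma~\ref{lem:ball} gives $|B(z)|\le M(1)n^k/k!+O(n^{k-1})$. The upper bound now follows from Theorem~\ref{thm:structure}. The lower bound is Proposition~\ref{prop:lower} in the appendix.
\end{proof}

\section{Covering by Anticodes}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. The largest anticodes consist of words with almost $n$ runs, and such words are rare. The covering problem is governed instead by pseudorandom words, for which Theorem~\ref{thm:structure} gives a sharper bound.

Put $\rho_0:=1-1/q$ and $\lambda:=\lceil(k+2)\log n\rceil+2$. Call $x\in[q]^n$ \emph{typical} if it is $\lambda$-aperiodic and its number of runs is within $n^{2/3}$ of $\rho_0n$. A uniformly random word fails the first condition with probability at most $nq^{-(\lambda-2)}\le n^{-k-1}$. Its number of runs is one more than a binomial random variable with parameters $n-1$ and $\rho_0$, so it fails the second condition with probability $\exp(-\Omega(n^{1/3}))$. Hence only $O(q^n/n^{k+1})$ words are not typical.

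\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Write $N:=M(\rho_0)n^k/k!$. We must show that $\theta(n,k)=(1+o(1))q^n/N$.

For the lower bound, let $A$ be a $k$-anticode of typical words, and take $z$ as in Theorem~\ref{thm:structure}. If $A\cap B(z)$ is empty, then $|A|=o(n^k)$. Otherwise $z$ is within $k$ edits of a typical word. An edit changes the number of runs by at most $2$, so $z$ has $(\rho_0+o(1))n$ runs, and Lemma~\ref{lem:ball} gives $|A|\le(1+o(1))N$. Thus every $k$-anticode contains at most $(1+o(1))N$ typical words. Summing the covering condition over the $(1-o(1))q^n$ typical words yields $\theta(n,k)\ge(1-o(1))q^n/N$.

For the upper bound, which for $\sigma=0$ is the argument of~\cite{CuKi}, choose $j$ with $[X^j]\Phi_{\rho_0}(X)^k=M(\rho_0)$. The identity $\Phi_{\rho_0}(1/(qX))=\Phi_{\rho_0}(X)$ implies that
\[
[X^{-j}]\Phi_{\rho_0}(X)^k=q^{-j}M(\rho_0).
\]
Apply Lemma~\ref{lem:ball} with a typical word $x$ as the center, and with $n-j$ and $-j$ in place of $n$ and $j$. It shows that $x\in B(z)$ for $(1+o(1))q^{-j}N$ words $z$ of length $n-j$, uniformly in $x$. We can therefore cover all typical words by giving weight $(1+o(1))q^j/N$ to $B(z)$ for each of the $q^{n-j}$ words $z$ of this length. We cover each remaining word by a singleton of weight $1$. The total weight is $(1+o(1))q^n/N+O(q^n/n^{k+1})=(1+o(1))q^n/N$.
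\end{proof}

\appendix

\section*{Appendix}

Here we exhibit anticodes that attain the bound in Theorem~\ref{thm:main}. For $q=2$ and $\sigma=0$ this recovers the lower bound of Cullina, Kulkarni, and Kiyavash~\cite{CuKuKi}. By Lemma~\ref{lem:ball}, we would like a center with as many runs as possible. An alternating word will not do in general, because in it a deletion has the same local effect as an insertion. It is enough to interrupt the alternation about once every $\sqrt n$ letters.

\begin{proposition}\label{prop:lower}
There is a word $z$ with $|B(z)|\ge M(1)n^k/k!-O(n^{k-1/2})$.
\end{proposition}

\begin{proof}
Choose $j$ with $[X^j]\Phi_1(X)^k=M(1)$, and put $h:=\lceil\sqrt n\rceil$. Let $v$ consist of $h$ copies of $12$ followed by one more letter $2$, and let $z$ be the prefix of length $n-j$ of $vvv\cdots$. Each copy of $v$ contributes $2h+1$ letters and $2h$ runs, so $z$ has $\rho n$ runs with $\rho=1-O(n^{-1/2})$.

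Every factor of $z$ of length $2h+2$ contains $22$. If such a factor had period $2$, then it would be constant, which is impossible because $z$ does not contain $222$. So $z$ is $(2h+2)$-aperiodic, and Lemma~\ref{lem:ball} gives
\[
|B(z)|\ge\frac{n^k}{k!}[X^j]\Phi_\rho(X)^k-O(hn^{k-1})=M(1)\frac{n^k}{k!}-O(n^{k-1/2}).\qedhere
\]
\end{proof}

By the triangle inequality $B(z)$ is a $k$-anticode, so this gives the lower bound in Theorem~\ref{thm:main}.

\end{document}
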